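\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\def\vec{\mathbf}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rigid Foldability is NP-Hard Around a Single Face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A rigid origami is a sheet of stiff panels joined by hinges along its creases.
The \emph{rigid foldability} problem asks whether such a sheet can move out of its planar position.
For a single vertex there is a simple criterion~\cite{Abel}.
For general crease patterns, Akitaya, Demaine, Horiyama, Hull, Ku and Tachi~\cite{ADHHKT} distinguished two versions of the question:
\begin{description}
\item[Using all creases] Every crease must bend during the motion.
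\item[With optional creases] At least one crease must bend, and the others may stay flat.
\end{description}

They proved both versions hard, by separate reductions.
For a finite-precision form of the first, they obtained weak NP-hardness from Partition.
That reduction prescribes the angles of a polygon by a transcendental formula, and most of the proof controls rounding errors.
For the second, they obtained strong NP-hardness from 1-in-3 SAT.
That reduction builds a grid of wires, three kinds of splitters, suppressors, crossovers and clause gadgets, and then synchronizes their folding speeds.
We know of no other proof of either result.
The other hardness results of~\cite{BernHayes,Eppstein,HullZakharevich} concern different models, chiefly flat folding.

In this paper, we prove both results by one reduction from 1-in-3 SAT.
The crease pattern is a convex polygon with two further creases at each corner, and all coordinates are polynomially bounded integers.
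Nothing is rounded, and no signal is routed or crossed.
If one crease of the pattern folds, then all do, so the two versions of the problem coincide on it.
We therefore also obtain strong NP-hardness of the exact problem using all creases, which was left open in~\cite{ADHHKT}.

The main step is to cut off a corner of the polygon and place two congruent vertices, related by a half-turn, at the ends of the cut.
Up to sign, this pair multiplies the folding speed by a free choice of $r^{-1}$, $1$ or~$r$.
The number $r$ depends only on the ratio of the two lengths cut off, and \emph{not on the angle of the corner}.
So we can fix the polygon first and then write any numbers we like on its corners.
We write products of small primes, and the single condition that the speeds agree around the polygon becomes one linear equation for each prime.

Several ingredients come from earlier work.
The idea of posing a number problem around one face is from the Partition reduction of~\cite{ADHHKT}, and the $3$--$4$--$5$ vertex that we use once is the vertex of their square twists.
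The kinematics of a flat-foldable degree-$4$ vertex and the product condition around a face are well known~\cite{Huffman,Evans,Reciprocal,ADHHKT}, as is the use of quaternions for rigid origami~\cite{WuYou}; we prove what we need.
Vertices related by a half-turn are familiar from quadrilateral tessellations~\cite{HullTachi}.
Encoding constraints by primes goes back to Yao's reduction for Subset Product (see~\cite{GJ}); Ng et al.~\cite{Ng} treat the related Product Partition problem.
Beyond the model below, our proof quotes only the NP-hardness of positive 1-in-3 SAT and Chebyshev's bound on the $k$th prime.

\subsection{Mathematical Model}

We work in the model of~\cite{ADHHKT}.

\begin{definition}[Folded State and Motion]
The \emph{paper} is a closed polygon $M\subset\mathbb R^2\subset\mathbb R^3$.
A \emph{crease pattern} is a straight-line plane graph $G$ on~$M$.
Its edges are the \emph{creases}, and they divide $M$ into \emph{faces}.
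We reserve the word \emph{vertex} for nodes of $G$ in the interior of~$M$.
A \emph{folded state} is a continuous map $M\to\mathbb R^3$ that is an isometry on each face and does not cross itself.
It gives each crease a signed \emph{fold angle}, which is positive for a valley, negative for a mountain, and zero if the crease stays flat.
A \emph{rigid folding motion} is a continuous family of folded states that starts at the inclusion map.
\end{definition}

Suppose that the creases at a vertex leave it along unit vectors $\vec e_0,\dots,\vec e_{k-1}$, in counterclockwise order.
The faces around the vertex fit together with fold angles $\rho_0,\dots,\rho_{k-1}$ exactly when
\begin{equation}\label{eq:closure}
R(\vec e_0,\rho_0)\,R(\vec e_1,\rho_1)\cdots R(\vec e_{k-1},\rho_{k-1})=I,
\end{equation}
where $R(\vec e,\rho)$ is the rotation by $\rho$ about $\vec e$~\cite{belcastroHull}.

\subsection{Computational Model}

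\begin{definition}[Rigid Foldability]
The input is a pair $(M,G)$ with rational coordinates.
\begin{enumerate}
\item \emph{Using all creases}: decide whether some rigid folding motion makes the fold angle of every crease strictly monotone.
\item \emph{With optional creases}: decide whether this can be done for some nonempty set of creases while the remaining creases stay flat.
\end{enumerate}
\end{definition}

As in~\cite{ADHHKT}, a degree-$4$ vertex is \emph{flat-foldable} if its opposite sector angles sum to~$\pi$.
A valid mountain--valley assignment selects a folding mode at such a vertex.
Within a mode, the values of $\tan(\rho/2)$ on two adjacent creases have a constant ratio, called a \emph{multiplier} (see Section~\ref{sec:basics}).

\begin{definition}[Finite-Precision Rigid Foldability using All Creases]
The input is a pair $(M,G)$ as above in which every vertex is flat-foldable of degree~$4$, together with a rational $\epsilon>0$.
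Decide whether there is a mountain--valley assignment for which, around each face enclosed by creases, the product of the multipliers lies in $[1-\epsilon,1+\epsilon]$.
\end{definition}

A problem is \emph{weakly} NP-hard if it is NP-hard with numbers written in binary.
It is \emph{strongly} NP-hard if it remains so when all numerators and denominators are bounded by a polynomial in the input length.

\section{Rigid Origami Basics}\label{sec:basics}

\subsection{Quadrivalent Vertex}

We describe a vertex by vectors instead of angles.
Let $\vec u,\vec w\in\mathbb R^2$ have equal length and satisfy $\det(\vec u,\vec w)>0$, and let $0<a<b$.
Write $V(\vec u,\vec w,a,b)$ for the vertex whose creases $c_0,c_1,c_2,c_3$ have, in counterclockwise order, the \emph{direction vectors}
\[
\vec u,\qquad a\vec u+b\vec w,\qquad \vec w,\qquad -(b\vec u+a\vec w).
\]
The reflection that swaps $\vec u$ and $\vec w$ also swaps $a\vec u+b\vec w$ and $b\vec u+a\vec w$.
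Hence these two vectors have a common length, which we write as $\ell\,\|\vec u\|$.
For the same reason, if the sector angle from $c_0$ to $c_1$ is~$\theta$, then the one from $c_2$ to $c_3$ is $\pi-\theta$.
So the vertex is flat-foldable.

\begin{lemma}[Two Modes]\label{lem:vertex}
Fold angles $\rho_0,\dots,\rho_3\in(-\pi,\pi)$ satisfy Equation~\eqref{eq:closure} at $V(\vec u,\vec w,a,b)$ if and only if the numbers $t_i=\tan(\rho_i/2)$ satisfy
\begin{equation}\label{eq:modes}
(t_0,t_1,t_2,t_3)=s\,(b+\sigma a,\;-\sigma\ell,\;a+\sigma b,\;\ell)
\end{equation}
for some $s\in\mathbb R$ and $\sigma\in\{+1,-1\}$.
\end{lemma}

\begin{proof}
The rotation $R(\vec e_i,\rho_i)$ is represented by the quaternion $q_i=1+t_i\vec e_i$.
Equation~\eqref{eq:closure} says that $q_0q_1q_2q_3$ is real, that is, $q_0q_1=\lambda\,\overline{q_2q_3}$ for some real~$\lambda$.
With $\vec k$ the upward unit normal of the paper,
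\begin{align*}
q_0q_1&=(1-t_0t_1\cos\theta)+(t_0\vec e_0+t_1\vec e_1)+t_0t_1\sin\theta\;\vec k,\\
\overline{q_2q_3}&=(1+t_2t_3\cos\theta)-(t_2\vec e_2+t_3\vec e_3)-t_2t_3\sin\theta\;\vec k.
\end{align*}
The $\vec k$ components give $t_0t_1=-\lambda t_2t_3$, and then the real parts give $\lambda=1$.
So Equation~\eqref{eq:closure} is equivalent to
\[
t_0\vec e_0+t_1\vec e_1+t_2\vec e_2+t_3\vec e_3=\vec 0
\qquad\text{and}\qquad
t_0t_1+t_2t_3=0.
\]
Put $t_1=\ell s'$ and $t_3=\ell s$.
In the basis $\vec u,\vec w$, the first equation says that $t_0=bs-as'$ and $t_2=as-bs'$.
The second then reads $\ell a(s^2-s'^2)=0$, that is, $s'=-\sigma s$ with $\sigma=\pm1$.
\end{proof}

We call $\sigma$ the \emph{mode} of the vertex.
Because $0<a<b$, the four numbers in~\eqref{eq:modes} are either all zero or all nonzero.
In the latter case $\sigma$ is the sign of $t_0t_2$, so the mountain--valley assignment determines the mode.

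\subsection{Assembly: A Ring of Vertices}

\begin{definition}[Ring]
A \emph{ring} is a crease pattern of the following form on a convex paper~$M$.
Its creases are the sides of a convex polygon $P$ in the interior of~$M$, together with two \emph{outer creases} at each corner of~$P$.
Each outer crease runs outside $P$ to the boundary of $M$, and meets other creases only at its starting corner.
Each corner of $P$ is a vertex of the form $V(\vec u,\vec w,a,b)$.
\end{definition}

Traverse $P$ counterclockwise.
The multiplier of a vertex in a given mode is the ratio $t_{\mathrm{out}}/t_{\mathrm{in}}$ that~\eqref{eq:modes} prescribes for its outgoing and incoming sides.
Given a mode at every vertex, the \emph{loop product} is the product of all these multipliers.

\begin{lemma}[Loop Condition]\label{lem:ring}
For a ring, the following are equivalent:
\textup{(a)}~it is rigidly foldable using all creases;
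\textup{(b)}~it is rigidly foldable with optional creases;
\textup{(c)}~some choice of modes has loop product~$1$.
\end{lemma}

\begin{proof}
Clearly (a) implies~(b).
Assume~(b).
Shortly after the motion starts, all fold angles lie in $(-\pi,\pi)$ and at least one is nonzero.
By Lemma~\ref{lem:vertex}, a nonzero angle at a vertex forces all four angles there to be nonzero, and this spreads around~$P$.
So every vertex has a mode, and the product of the ratios $t_{\mathrm{out}}/t_{\mathrm{in}}$ telescopes to~$1$.
This proves~(c).

Assume~(c).
Give one side of $P$ the value $1$, and use~\eqref{eq:modes} with the chosen modes to propagate values from vertex to vertex.
The loop product is~$1$, so we return to the first side with the same value.
Every crease $c$ thus receives a value $\tau_c\ne0$.
The angles $\rho_c(s)=2\arctan(s\tau_c)$ are strictly monotone in~$s$, and they satisfy Equation~\eqref{eq:closure} at every vertex.

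Hold $P$ fixed, and rotate the face beyond each side $c$ of $P$ about that side to fold angle $\rho_c(s)$.
Each remaining face lies between the two outer creases of one vertex.
By Equation~\eqref{eq:closure} at that vertex, it attaches to both of its neighbors with the prescribed angles.
This defines a continuous family of maps $f_s\colon M\to\mathbb R^3$, where $f_0$ is the inclusion.
For small~$s$, the linear part of $f_s-f_0$ has norm at most $\frac12$ on every face.
As $M$ is convex, $f_s-f_0$ is then $\frac12$-Lipschitz, so $f_s$ is injective.
This proves~(a).
\end{proof}

\section{Rigid Foldability is NP-hard in Both Models}

\begin{theorem}[Rigid Foldability is NP-hard]\label{thm:main}
The following hold even for rings whose coordinates are integers bounded by a polynomial in the number of creases.
\begin{enumerate}
\item Rigid foldability with optional creases is strongly NP-hard.
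\item Finite-precision degree-$4$ flat-foldable rigid foldability using all creases is weakly NP-hard.
\item Exact rigid foldability using all creases is strongly NP-hard.
\end{enumerate}
\end{theorem}

Parts 1 and~2 are the two hardness theorems of~\cite{ADHHKT}.
We reduce from \emph{positive 1-in-3 SAT}, which is NP-complete~\cite{Schaefer,GJ}.
An instance is a formula of $m\ge1$ clauses, each consisting of three unnegated variables.
It is \emph{satisfiable} if some truth assignment makes exactly one variable in every clause true.
We first describe two gadgets that sit at the corners of a polygon, then choose the numbers that they carry, and finally lay them out.

\subsection{The Gadgets}

Let $C$ be a corner of a convex polygon $Q$, traversed counterclockwise.
Both gadgets are shown in Figure~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x={(0.95cm,0cm)},y={(0.475cm,0.823cm)},baseline=0pt,font=\small]
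\fill[black!10] (-4.2,0)--(-2,0)--(0,1)--(0,3.4)--(-4.2,3.4)--cycle;
\draw[gray] (-4.2,-1.4)--(1,-1.4)--(1,3.4);
\draw[dotted,thick] (-2,0)--(0,0)--(0,1);
\draw[very thick] (-4.2,0)--(-2,0)--(0,1)--(0,3.4);
\draw[thick] (-2.7,-1.4)--(-2,0)--(-2,-1.4);
\draw[thick] (1,1)--(0,1)--(1,3);
\node[above] at (-2.1,0) {$A$};
\node[above left] at (0,1) {$B$};
\node[below right] at (0,0) {$C$};
\node[below] at (-0.9,0) {$b\vec u$};
\node[right] at (0,0.45) {$a\vec w$};
\node at (-2.3,2) {$P$};
\end{tikzpicture}
\hspace{0.8cm}
\begin{tikzpicture}[scale=0.96,baseline=0pt,font=\small]
\fill[black!10] (0,0) rectangle (2.8,2.9);
\draw[gray] (-1.5,2.9)--(-1.5,-1.2)--(2.8,-1.2);
\draw[very thick] (0,2.9)--(0,0)--(2.8,0);
\draw[thick] (-0.9,-1.2)--(0,0)--(1.6,-1.2);
\node[above right] at (0,0) {$C$};
\node[left] at (-0.42,-0.5) {$c_0$};
\node[right] at (1.05,-0.7) {$c_1$};
\node[below] at (2.2,0) {$c_2$};
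\node[left] at (0,1.7) {$c_3$};
\node at (1.4,1.7) {$P$};
\end{tikzpicture}
\caption{The chamfer (left) and the anchor (right). Solid black segments are creases, and gray lines are the boundary of the paper. The dotted corner is not creased.}
\label{fig:gadgets}
\end{figure}

\subsubsection{Chamfer}

Let $\vec u$ and $\vec w$ be vectors of equal length that point along the incoming and outgoing sides at~$C$.
Given a fraction $r=g/h\ne1$ of positive integers, put
\[
a=|g-h|,\qquad b=g+h,\qquad A=C-b\vec u,\qquad B=C+a\vec w.
\]
We assume that the sides are long enough to contain $A$ and~$B$.
The \emph{chamfer for $r$} cuts off the corner along $AB$, and places $V(-\vec u,-\vec w,a,b)$ at $A$ and $V(\vec u,\vec w,a,b)$ at~$B$.
Since $B-A=b\vec u+a\vec w$, the cut is the crease $c_3$ of both vertices.
The incoming side is $c_0$ at~$A$, and the outgoing side is $c_2$ at~$B$.

The other four creases are outer creases.
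Writing points as $C+\xi\vec u+\eta\vec w$, the polygon $Q$ lies in the quadrant $\xi\le0\le\eta$.
The outer creases of $A$ run into the quadrant $\xi,\eta<0$, and those of $B$ run into the quadrant $\xi,\eta>0$.
So, apart from their starting points, they avoid $Q$ and one another.

\begin{lemma}\label{lem:chamfer}
As the modes at $A$ and $B$ vary, the product of their multipliers takes exactly the absolute values $r^{-1}$, $1$ and~$r$.
Both $+1$ and $-1$ occur.
\end{lemma}

\begin{proof}
By~\eqref{eq:modes}, mode $\sigma$ at $A$ and mode $\sigma'$ at $B$ give the product
\[
\frac{\ell}{b+\sigma a}\cdot\frac{a+\sigma'b}{\ell}=\frac{a+\sigma'b}{b+\sigma a}.
\]
Its four values are $1$, $-1$, $\frac{b+a}{b-a}$ and $-\frac{b-a}{b+a}$, and we have $\{b+a,\,b-a\}=\{2g,\,2h\}$.
\end{proof}

\subsubsection{Anchor}

A ring made only of chamfers always folds, because each chamfer can choose the value~$1$.
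We prevent this with one corner that has no such choice.
Suppose that the boundary of $Q$ arrives at $C$ heading down and leaves heading right.
The \emph{anchor} is the single vertex $V\bigl((-3,-4),(5,0),3,5\bigr)$ placed at~$C$.
Its direction vectors are
\[
(-3,-4),\qquad(16,-12),\qquad(5,0),\qquad(0,20),
\]
so $\ell=4$.
The incoming side is $c_3$, the outgoing side is $c_2$, and both outer creases run below~$Q$.
By~\eqref{eq:modes}, the multiplier is $(3+5\sigma)/4$, which is $2$ or $-\frac12$.

\subsection{The Numbers}

\begin{lemma}\label{lem:numbers}
Given a formula with $m$ clauses, let $n=4m$.
In polynomial time we can compute fractions $r_i=g_i/h_i\ne1$ for $1\le i\le n$, with positive integers $g_i,h_i\le m^{O(1)}$, such that the formula is satisfiable if and only if
\begin{equation}\label{eq:product}
2^{x_0}\,r_1^{x_1}\cdots r_n^{x_n}=1,
\qquad x_0\in\{-1,1\},\quad x_1,\dots,x_n\in\{-1,0,1\},
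\end{equation}
has a solution.
In every solution, some $x_i$ is zero.
\end{lemma}

\begin{proof}
Rename $x_0$ as $z_0$, and rename $x_1,\dots,x_n$ as $z_j,y_{j1},y_{j2},y_{j3}$ for $1\le j\le m$.
The unknowns $y_{j1},y_{j2},y_{j3}$ stand for the three occurrences of variables in clause~$j$.
Consider the linear equations
\[
z_{j-1}-z_j=0,\qquad y_{j1}+y_{j2}+y_{j3}-2z_j=0,\qquad y-y'=0,
\]
where $1\le j\le m$, and where $y,y'$ range over consecutive occurrences of the same variable.
We seek solutions in the ranges given in~\eqref{eq:product}.
After negating a solution if necessary, we have $z_0=1$, and so every $z_j$ is~$1$.
Three numbers in $\{-1,0,1\}$ sum to $2$ exactly when one of them is $0$ and the other two are~$1$.
Reading $0$ as true and $1$ as false, we see that the system has a solution if and only if the formula is satisfiable.
Every solution contains a zero.

List the equations, at most $5m$ in all, starting with $z_0-z_1=0$.
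Write the $k$th one as $\sum_i\gamma_{ki}x_i=0$, let $p_k$ be the $k$th prime, and set $r_i=\prod_kp_k^{\gamma_{ki}}$ for $0\le i\le n$.
Then $r_0=2$ and
\[
\prod_{i=0}^n r_i^{x_i}=\prod_k p_k^{\sum_i\gamma_{ki}x_i}.
\]
By unique factorization, \eqref{eq:product} is equivalent to the linear system.
Each unknown has $1\le\sum_k|\gamma_{ki}|\le4$.
Hence $r_i\ne1$, and its numerator and denominator are at most $p_{5m}^4$.
This is $m^{O(1)}$ by Chebyshev's bound $p_k=O(k\log k)$~\cite{HardyWright}.
\end{proof}

For example, a formula with one clause gives the fractions $\frac1{18},3,3,3$.
To cancel $2\cdot\frac1{18}$, we must use two of the three $3$s and leave out exactly one.

\subsection{Layout and Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a formula, compute $r_1,\dots,r_n$ by Lemma~\ref{lem:numbers}.

\emph{The polygon.}
For $1\le k<n$, let $\vec d_k=(2k,\,k^2-1)$.
These vectors have integer lengths $k^2+1$, and their slopes increase from~$0$.
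Let $(X,Y)$ be their sum, and put $\vec d_n=(-X,0)$ and $\vec d_0=(0,-Y)$.
For a positive integer $L$ to be chosen below, the vectors $L\vec d_0,\dots,L\vec d_n$ are the sides of a strictly convex polygon~$Q$, in counterclockwise order.
Let $C_i$ be the corner between sides $i$ and $i+1$, with indices modulo $n+1$, and let $C_0$ be the origin.
Place the anchor at~$C_0$.
At each other corner $C_i$, place the chamfer for~$r_i$, using
\[
\vec u=\|\vec d_{i+1}\|\,\vec d_i,\qquad \vec w=\|\vec d_i\|\,\vec d_{i+1}.
\]
All vertices are integer points, and all direction vectors are integer vectors of length $m^{O(1)}$.

\emph{The paper.}
We obtain $M$ by pushing the sides of $Q$ outward.
Let $\delta_k$ be the product of the nonzero numbers $|\det(\vec v,\vec d_k)|$, where $\vec v$ ranges over the at most $16$ direction vectors of the two gadgets at the ends of side~$k$.
Thus $\delta_k\le m^{O(1)}$.
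Shift the line of side $k$ outward to the line $\{Z:\det(Z-C_k,\vec d_k)=\delta_k\}$.
End each outer crease where it first meets one of the two shifted lines at its own corner.

By the choice of $\delta_k$, if we start at an integer point on the line of side $k$ and move along one of these vectors $\pm\vec v$, then we reach the shifted line at an integer point.
Each outer crease is one such move.
The intersection point of the two shifted lines at $C_i$ is reached from $C_i$ by two such moves, one parallel to each side.
So all these points are integral.
Their positions relative to $C_i$ do not depend on~$L$, and neither do those of the gadget's vertices.
Hence we can compute an integer $K\le m^{O(1)}$, independent of~$L$, such that the disk of radius $K$ about each $C_i$ contains its gadget's vertices, their outer creases and this intersection point.

Set $L=3K\max_k\|\vec d_k\|$.
If $C_i$ is not on side~$k$, then $|\det(C_i-C_k,\vec d_k)|$ is a positive multiple of~$L$.
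So $C_i$ has distance at least $L/\|\vec d_k\|\ge3K$ from the line of that side.
The disks are therefore disjoint, and each lies strictly on the inner side of all the lines other than those of its own two sides.
It follows that different gadgets do not meet, and that the shifted lines bound a convex polygon $M$ with one corner in each disk.
Let $P$ be $Q$ with the chamfered corners cut off.
We have built, in polynomial time, a ring with $8m+1$ vertices whose coordinates are integers of absolute value $m^{O(1)}$.

\emph{Correctness.}
The anchor has multiplier $2$ or $-\frac12$.
By Lemma~\ref{lem:chamfer}, the absolute values of the loop products are therefore exactly the numbers $2^{x_0}r_1^{x_1}\cdots r_n^{x_n}$, with exponents ranging as in~\eqref{eq:product}.
So if some loop product is~$1$, then \eqref{eq:product} has a solution.
Conversely, a solution of~\eqref{eq:product} gives modes with loop product~$\pm1$.
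Some $x_i$ in this solution is zero, and the corresponding chamfer can contribute either $+1$ or $-1$, so we can make the loop product~$1$.
By Lemmas~\ref{lem:ring} and~\ref{lem:numbers}, the ring is rigidly foldable, in either sense, if and only if the formula is satisfiable.
This proves parts 1 and~3.

\emph{Finite precision.}
Let $D=2\prod_{i=1}^n g_ih_i$, an integer with $O(m\log m)$ bits, and take $\epsilon=1/(2D)$.
Every loop product is an integer multiple of $1/D$, so it lies in $[1-\epsilon,1+\epsilon]$ only if it equals~$1$.
The only face enclosed by creases is~$P$.
If the formula is satisfiable, then the mountain--valley assignment of the folding motion passes the test around~$P$.
Otherwise, no choice of modes passes it.
This proves part~2.
\end{proof}

\section{Conclusion}

One ring of flat-foldable degree-$4$ vertices accounts for both hardness theorems of~\cite{ADHHKT} (Theorem~\ref{thm:main}).
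Akitaya et al.\ asked whether their two models differ in hardness.
For the exact problems, we have shown that both are strongly NP-hard, already on patterns where the two questions have the same answer.

Our tolerance $\epsilon$ has polynomially many bits but is exponentially small.
The reduction therefore does not decide whether the finite-precision problem using all creases is strongly NP-hard.
Our rings also use a growing number of different sector angles, whereas the grid of~\cite{ADHHKT} for optional creases uses a fixed set.
We leave open whether rigid foldability using all creases remains hard with a fixed set of sector angles.

\end{document}
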